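\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[bookmarks=true]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\newcommand{\uz}{\underline{z}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ur}{\underline{r}}
\newcommand{\ub}{\underline{b}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\Gup}{\overline{G}}
\newcommand{\Glo}{\underline{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
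\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence of the multi-point boundary Green's function for chordal SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fakhry and Zhan: for $\kappa\in(0,8)$, the $n$-point boundary Green's function of chordal SLE$_\kappa$ exists as a locally uniform limit, is continuous, and is comparable to an explicit product. The proof rests on an explicit supermartingale and a minimum principle. It assumes no earlier hitting estimate, not even the one-point case.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The random curves SLE$_\kappa$ were introduced by Schramm \cite{Sch} to describe scaling limits of planar lattice models. When $\kappa\in(0,8)$, a chordal SLE$_\kappa$ curve $\gamma$ almost surely misses a given point other than its endpoints, and the probability that it comes within distance $r$ of that point decays like a power of $r$. The coefficient of this power is called the Green's function. For $n$ points one considers
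\begin{equation}\label{Green}
G(z_1,\dots,z_n)=\lim_{r_1,\dots,r_n\to0^+}\ \prod_{j=1}^n r_j^{-\alpha}\cdot\PP[\dist(z_j,\gamma)\le r_j,\ 1\le j\le n].
\end{equation}

At interior points the exponent is $1-\frac\kappa8$. Lawler and Werness \cite{LW} constructed the two-point function, using conformal radius in place of distance. Lawler and Rezaei \cite{LR} treated Euclidean distance for $n\le2$. Rezaei and Zhan \cite{RZ1,RZ2} proved existence for all $n$, together with sharp upper and lower bounds on the probability in (\ref{Green}). Their bounds also cover boundary points.

At boundary points the exponent is $\alpha=\frac8\kappa-1$. Alberts and Kozdron \cite{AK} estimated the one-point probability up to constants. Lawler \cite{Law15} proved that the limit exists for one point, and for two points on the same side of the starting point of the curve. Zhan \cite{Zhan} proved analogous results for SLE$_\kappa(\underline\rho)$. Jokela, J\"arvinen and Kyt\"ol\"a \cite{JJK} proposed formulas for general $n$ by solving differential equations with prescribed asymptotics. Existence for general $n$ was established by Fakhry and Zhan \cite{FZ}, whose main result is the following.

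\begin{Theorem}\label{main}
Let $\kappa\in(0,8)$, $\alpha=\frac8\kappa-1$ and $n\in\N$. Let $\gamma$ be a chordal SLE$_\kappa$ curve from $0$ to $\infty$ in $\HH=\{z:\Imm z>0\}$, and let $\Sigma_n$ be the set of $n$-tuples of distinct nonzero real numbers. Then the limit (\ref{Green}) exists at every $\uz=(z_1,\dots,z_n)\in\Sigma_n$, uniformly on compact subsets of $\Sigma_n$. The function $G$ is continuous. With $z_0=0$ and
\begin{equation}\label{F}
F(\uz)=\prod_{k=1}^n\Big(\min_{0\le j<k}|z_k-z_j|\Big)^{-\alpha},
\end{equation}
we have $C^{-1}F\le G\le CF$ on $\Sigma_n$, where $C\in[1,\infty)$ depends only on $\kappa$ and $n$.
\end{Theorem}

The proof in \cite{FZ} takes as input Lawler's one-point theorem with its rate of convergence, the multi-point bounds of \cite{RZ1,RZ2}, and an estimate from \cite{RZ2} on the order in which discs are visited. A series of extremal length estimates then controls the hull at the time the first disc is visited. The limit is reached through thirteen successive approximations, and continuity is proved separately.

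The purpose of this paper is to prove Theorem \ref{main} without any of those inputs or estimates. We use only the Loewner equation, Koebe's theorems, It\^o calculus and the basic properties of SLE listed in Section \ref{sec:SLE}. There are three steps.
\begin{enumerate}
\item A one-line differential equation shows that the curve can reach a disc only after a certain local martingale, attached to the outer endpoint of the disc, has become large. This makes the rescaled one-point probability monotone, so it converges.
\item An explicit supermartingale comparable to $F$ gives the sharp $n$-point upper bound.
\item The upper and lower limits $\Gup$ and $\Glo$ in (\ref{Green}) satisfy opposite mean value inequalities. By induction on $n$, they have the same asymptotics as one point tends to $0$. A minimum principle applied to $\Glo$ gives the sharp lower bound. Applied again to $\mu\Glo-\Gup$, where $\mu=\sup\Gup/\Glo$, it gives $\mu=1$.
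\end{enumerate}
Because of the last step, we never have to estimate the probability that the discs are visited in an unusual order, or that the curve approaches one point on its way to another. Continuity and uniform convergence come with no further estimate.

Several ideas are borrowed. Steps 1 and 2 are closest to Schramm and Zhou \cite[Section 2]{SZ}. They related the same local martingale to the distance from the curve, proved (\ref{level}) below and the lower bound in the proof of Proposition \ref{one-point}, and obtained a two-point estimate from a hypergeometric local martingale. Our supermartingale is an elementary $n$-point substitute for the latter. Bounds on the image of a disc in terms of the derivative at an outer point also appear in \cite{WZ}. Induction on $n$ and the weighted measure of Section \ref{sec:two-sided} are used in \cite{FZ}, following \cite{LW,Law15,RZ2}. The view of $G$ as the solution of a boundary value problem is taken in \cite{JJK}. The limits $\Gup$ and $\Glo$ are the half-relaxed limits of Barles and Perthame \cite{BP}, and comparing two positive solutions through the supremum of their ratio is a classical device in potential theory. We do not recover the one-point rate of \cite{Law15}, or the formula for ordered visits that is an intermediate step in \cite{FZ}. Neither is part of Theorem \ref{main}.

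Section \ref{sec:prelim} fixes notation and collects standard facts. Steps 1 and 2 are carried out in Section \ref{sec:estimates}, and Step 3 in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and symbols}

Constants are positive and depend only on $\kappa$ and $n$ unless we say otherwise. The relation $X\lesssim Y$ means $X\le CY$ for a constant $C$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. For $\uz\in\Sigma_n$, deleting the $j$-th entry gives $\uz^{(j)}\in\Sigma_{n-1}$. The set $\Sigma_0$ consists of the empty tuple, and empty products equal $1$.

We write $B(x,r)$ for the closed disc in $\C$ with center $x$ and radius $r$. For $b\in\R\sem\{0\}$ and $R>0$, we write $D(b,R)$ for the closed disc that has the segment from $b-R\sign b$ to $b$ as a diameter. Thus $B(x,r)=D(x+r\sign x,2r)$ for real $x\neq0$.

We use Koebe's $1/4$ theorem and Koebe's distortion theorem \cite[Chapter 1]{Pom}. The latter implies that if $f$ is univalent on $\{|w-x|<\rho\}$ and $r=\theta\rho$ with $0<\theta<1$, then
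\begin{equation}\label{Koebe}
B\Big(f(x),\frac{|f'(x)|r}{(1+\theta)^2}\Big)\subset f(B(x,r))\subset B\Big(f(x),\frac{|f'(x)|r}{(1-\theta)^2}\Big).
\end{equation}

\subsection{Chordal Loewner processes}

Let $U$ be a continuous real function with $U_0=0$. For $w\in\C\sem\{0\}$, let $g_t(w)$ solve
\[
\pa_tg_t(w)=\frac2{Z_t(w)},\qquad Z_t(w):=g_t(w)-U_t,\qquad g_0(w)=w,
\]
up to its lifetime $\zeta_w\in(0,\infty]$. If $\zeta_w<\infty$, then $Z_t(w)\to0$ as $t\uparrow\zeta_w$. We say that $w$ is \emph{swallowed} at time $t$ if $\zeta_w\le t$, and we put $\zeta_0=0$. On the open set of unswallowed points, $Z_t$ is univalent, omits $0$ and commutes with conjugation. It preserves the order and the signs of real points. For real $x$ and complex $w\ne x$, both unswallowed,
\begin{equation}\label{ODE}
\pa_t\log g_t'(x)=-\frac2{Z_t(x)^2},\qquad
\pa_t\log\big(Z_t(x)-Z_t(w)\big)=-\frac2{Z_t(x)Z_t(w)}.
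\end{equation}
In particular $0<g_t'(x)\le1$. We set
\[
\Lambda_t(x)=\frac{g_t'(x)}{|Z_t(x)|},\qquad t<\zeta_x.
\]
For $\uz\in\Sigma_n$, let $\zeta_{\uz}=\min_j\zeta_{z_j}$ and $Z_t(\uz)=(Z_t(z_1),\dots,Z_t(z_n))$. To a function $H$ on $\Sigma_n$ we associate the process
\[
H_t(\uz)=\prod_{j=1}^ng_t'(z_j)^\alpha\cdot H(Z_t(\uz)),\qquad t<\zeta_{\uz}.
\]

\subsection{Chordal SLE}\label{sec:SLE}

Under $\PP$, the process $U/\sqrt\kappa$ is a standard Brownian motion with filtration $(\F_t)$, and $\gamma$ is the associated SLE$_\kappa$ curve. We need the following standard facts \cite{RS,Law05}.
\begin{itemize}
\item The curve $\gamma$ is continuous and tends to $\infty$. The law of its range is invariant under dilations and under reflection in the imaginary axis.
\item The points of $\overline\HH$ that are unswallowed at time $t$ form the unbounded component of $\overline\HH\sem\gamma[0,t]$. For fixed $x>0$, almost surely either $\zeta_x=\infty$ or $\gamma(\zeta_x)\in(x,\infty)$.
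\item (Domain Markov property, DMP.) If $\tau$ is a stopping time, then given $\F_\tau$ on $\{\tau<\infty\}$, we have $Z_{\tau+t}=\widetilde Z_t\circ Z_\tau$ and $\gamma(\tau+t)=Z_\tau^{-1}(\widetilde\gamma(t))$, where $\widetilde Z$ and $\widetilde\gamma$ belong to an independent SLE$_\kappa$. Here $Z_\tau^{-1}$ is extended continuously to $\overline\HH$.
\end{itemize}
Consequently, if a closed disc $D$ centered on $\R$ is disjoint from $\gamma[0,\tau]$, there are two possibilities. Either all of $D$ is swallowed at time $\tau$, and $\gamma$ never visits $D$; or none of it is, and $\gamma$ visits $D$ exactly when $\widetilde\gamma$ visits $Z_\tau(D)$.

\subsection{Two-sided chordal SLE}\label{sec:two-sided}

Fix $x>0$ and let $X=Z_t(x)$. Introduce the clock $s=\int_0^tX^{-2}$ and the local martingale $W=-\kappa^{-1/2}\int_0^tX^{-1}dU$. By It\^o's formula and (\ref{ODE}), in the new clock
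\begin{equation}\label{clock}
X=x\,e^{\sqrt\kappa W_s+(2-\frac\kappa2)s},\qquad g_t'(x)=e^{-2s},\qquad t=\int_0^sX^2,\qquad g_t(x)=x+2\int_0^sX.
\end{equation}
The clock tends to $\infty$ as $t\uparrow\zeta_x$. Otherwise $X$ would have a limit in $(0,\infty)$, which contradicts $X\to0$ if $\zeta_x<\infty$, and contradicts the boundedness of the clock if $\zeta_x=\infty$. So $(W_s)_{s\ge0}$ is a standard Brownian motion, and it determines $U=g_t(x)-X$ on $[0,\zeta_x)$. Moreover
\[
(x\Lambda_t(x))^\alpha=\exp\big(-\alpha\sqrt\kappa\,W_s-\tfrac12\alpha^2\kappa s\big)
\]
is an exponential martingale in $s$, which tends to $0$. Optional stopping gives
\begin{equation}\label{level}
\PP[\Lambda_t(x)=L\text{ for some }t<\zeta_x]=(xL)^{-\alpha},\qquad L\ge1/x.
\end{equation}

Let $\PP_x^*$ be the law of $U|_{[0,\zeta_x)}$ obtained by giving $W$ the drift $-\alpha\sqrt\kappa$. For $x<0$, define $\PP^*_x$ by reflection. This is the first arm of two-sided chordal SLE$_\kappa$ through $x$, but we only use its driving function. By Girsanov's theorem \cite{RY}, for every stopping time $\tau$ and every functional $\Xi\ge0$ of $U|_{[0,\tau]}$,
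\begin{equation}\label{Girsanov}
\EE[\Lambda_\tau(x)^\alpha\,\Xi;\ \tau<\zeta_x]=|x|^{-\alpha}\,\EE_x^*[\Xi;\ \tau<\zeta_x].
\end{equation}

\begin{Proposition}\label{star}
Let $T=\zeta_1$. Under $\PP_1^*$ the following hold.
\begin{enumerate}
\item[(i)] Almost surely $T<\infty$, and $U$ extends continuously to $[0,T]$ with $Z_T(1)=0$.
\item[(ii)] Almost surely $\inf_{t<T}Z_t(y)>0$ for every $y>1$.
\item[(iii)] With positive probability, $Z_t(1)\le3/2$ for all $t<T$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In the clock $s$, the process $\log X$ is now a Brownian motion with variance parameter $\kappa$ and drift $\frac\kappa2-6<-2$. This gives (iii). It also gives $X\to0$ and $\int_0^\infty Xe^{2s}ds<\infty$, so (i) follows from (\ref{clock}). For (ii), let $Y=Z_t(y)>X$. By (\ref{ODE}), $\pa_s\log(Y-X)=-2X/Y\ge-2$. Hence $Y\ge(y-1)e^{-2s}$, and so $\int_0^\infty X/Y\,ds<\infty$. Thus $Y-X$ decreases to a positive limit.
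\end{proof}

\section{Main Estimates}\label{sec:estimates}

It is convenient to replace $F$ by a symmetric function. For $\uz\in\Sigma_n$, let $z_j^-$ be the neighbor of $z_j$ in the set $\{0,z_1,\dots,z_n\}$ on the side of the origin, and let $d_j$ be the distance from $z_j$ to the rest of this set. Define
\[
\hF(\uz)=\prod_{j=1}^n|z_j-z_j^-|^{-\alpha}.
\]
Inserting $z_j$ into the configuration $\uz^{(j)}$ either creates a new outermost gap of length $d_j$, or splits a gap into two pieces of lengths $a$ and $b$ with $\min(a,b)=d_j$. In the second case $d_j/2\le ab/(a+b)\le d_j$. Therefore
\begin{equation}\label{insert}
d_j^{-\alpha}\hF(\uz^{(j)})\le\hF(\uz)\le2^\alpha d_j^{-\alpha}\hF(\uz^{(j)}).
\end{equation}
Inserting $z_1,\dots,z_n$ in turn, we get $F\le\hF\le2^{n\alpha}F$.

The first lemma is the link between discs and the real Loewner flow. For $b\in\R\sem\{0\}$ and $R>0$, define the event
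\[
A(b,R)=\{R\Lambda_t(b)\ge1\text{ for some }t<\zeta_b\}.
\]

\begin{Lemma}\label{disc}
Suppose that $t<\zeta_b$ and that $R\Lambda_s(b)<1$ for all $s\le t$. Then no point of $D(b,R)$ is swallowed at time $t$, and
\begin{equation}\label{disc-image}
Z_t(D(b,R))\subset D\big(Z_t(b),Rg_t'(b)\big).
\end{equation}
Moreover, almost surely, if $\gamma$ visits $D(b,R)$ then $A(b,R)$ occurs.
\end{Lemma}

\begin{proof}
By symmetry let $b>0$. A point $w\ne b$ lies in $D(b,R)$ if and only if $\Ree\frac1{b-w}\ge\frac1R$. Fix such a $w$. Since $R<b$, we have $\Ree w>0$. By (\ref{ODE}),
\[
\pa_s\,\frac{g_s'(b)}{Z_s(b)-Z_s(w)}=\frac{2g_s'(b)}{Z_s(b)^2\,Z_s(w)}.
\]
As long as $\Ree Z_s(w)>0$, the right side has positive real part. So the real part of the fraction on the left stays at least $1/R$, which means that $Z_s(w)\in D(Z_s(b),Rg_s'(b))$. This in turn gives
\[
\Ree Z_s(w)\ge Z_s(b)\big(1-R\Lambda_s(b)\big),
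\]
and the last quantity has a positive minimum on $[0,t]$. Hence $\Ree Z_s(w)$ stays bounded away from $0$ up to time $t$, and the first assertion follows.

If $A(b,R)$ fails, then by the first assertion $\gamma$ avoids $D(b,R)$ during $[0,\zeta_b)$. If $\zeta_b<\infty$, then $\gamma(\zeta_b)\in(b,\infty)$, so at time $\zeta_b$ the disc is swallowed without having been visited. It is then never visited.
\end{proof}

\begin{Proposition}\label{one-point}
There is a constant $\hc\in(0,\infty)$ such that, for real $z\neq0$,
\[
\PP[\dist(z,\gamma)\le r]=(\hc+o(1))\,(r/|z|)^\alpha\qquad\text{as }r/|z|\to0.
\]
\end{Proposition}

\begin{proof}
Let $\psi(R)$ be the probability that $\gamma$ visits $D(1,R)$. Take $0<R<R'<1$, and let $\tau$ be the first time that $\Lambda_t(1)=R'/R$. By Lemma \ref{disc}, $\gamma$ can visit $D(1,R)$ only if $\tau<\zeta_1$, and only after $\tau$. Moreover $Z_\tau$ maps this disc into $D(Z_\tau(1),R'Z_\tau(1))$. By the DMP, scaling and (\ref{level}),
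\[
\psi(R)\le(R/R')^\alpha\,\psi(R').
\]
So $R^{-\alpha}\psi(R)$ decreases to a finite limit as $R\downarrow0$. Since $\PP[\dist(z,\gamma)\le r]=\psi(2r/(|z|+r))$, the stated asymptotics hold with some $\hc\in[0,\infty)$.

For $t<\zeta_1$, the map $Z_t$ is univalent and omits $0$ on the open disc of radius $\dist(1,\gamma[0,t])$ about $1$. By Koebe's $1/4$ theorem this radius is at most $4/\Lambda_t(1)$. Now (\ref{level}) gives $\PP[\dist(1,\gamma)\le r]\ge(r/4)^\alpha$ for $r<1$, so $\hc>0$.
\end{proof}

\begin{Lemma}\label{super}
For every $\uz\in\Sigma_n$ and every stopping time $\tau$,
\[
\EE[\hF_\tau(\uz);\ \tau<\zeta_{\uz}]\lesssim\hF(\uz).
\]
\end{Lemma}

\begin{proof}
By optional stopping and Fatou's lemma, it suffices to find a local supermartingale on $[0,\zeta_{\uz})$ that is comparable to $\hF_t(\uz)$. Let $x_1<\dots<x_m$ be the positive entries of $\uz$, and suppose that $m\ge1$. Write $X_j=Z_t(x_j)$ and $u_j=1/X_j$, so that $u_1>\dots>u_m>0$. With $\beta=\min(1,\alpha)$, define
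\[
N^+=fV,\qquad f=\Big(\sum_{k=1}^m3^ku_k^\beta\Big)^{\alpha/\beta},\qquad
V=\prod_{j=1}^mg_t'(x_j)^\alpha\prod_{j=2}^m(X_j-X_{j-1})^{-\alpha}.
\]
Since $f\asymp X_1^{-\alpha}$, we have $N^+\asymp\hF_t(x_1,\dots,x_m)$. By (\ref{ODE}),
\[
\frac{dV}V=2\alpha(S-u_1^2)\,dt,\qquad S:=\sum_{j=2}^mu_j(u_{j-1}-u_j).
\]
Let $\langle\cdot\rangle$ denote the average over $k$ with weights proportional to $3^ku_k^\beta$. Since $dX_k=2u_k\,dt-dU$, It\^o's formula gives
\[
\frac{df}f=\alpha\langle u\rangle\,dU+\alpha\Big[\Big(\frac\kappa2(\beta+1)-2\Big)\langle u^2\rangle+\frac\kappa2(\alpha-\beta)\langle u\rangle^2\Big]dt.
\]
The square bracket is at most $2\langle u^2\rangle$, because $\beta\le\alpha$, $\langle u\rangle^2\le\langle u^2\rangle$ and $\frac\kappa2(\alpha+1)=4$. So the drift of $dN^+/N^+$ is at most $2\alpha(S-u_1^2+\langle u^2\rangle)$. This is nonpositive provided that
\begin{equation}\label{algebra}
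\sum_{k=1}^m3^ku_k^\beta\,(S-u_1^2+u_k^2)\le0.
\end{equation}

To prove (\ref{algebra}), assume by homogeneity that $u_1=1$, and put $e_j=u_j^\beta(1-u_j^2)\ge0$. Fix $k$. For $j\le k$, bound the $j$-th term of $S$ by $\frac12(u_{j-1}^2-u_j^2)$. For $j>k$, bound it by $u_j(1-u_j)$, which is at most $e_j$ because $\beta\le1$. This gives $S\le\frac12(1-u_k^2)+\sum_{j>k}e_j$, and hence
\[
u_k^\beta(S-1+u_k^2)\le-\frac12e_k+\sum_{j>k}e_j.
\]
Multiply by $3^k$ and sum over $k$. The coefficient of $e_j$ is $-\frac123^j+\sum_{1\le k<j}3^k=-\frac32$, which proves (\ref{algebra}).

Define $N^-$ from the negative entries by reflection, and let $N^\pm=1$ if there are no entries of that sign. Both $N^+$ and $N^-$ are positive local supermartingales. The coefficient of $dU$ is nonnegative in $dN^+$ and nonpositive in $dN^-$, so their covariation is nonincreasing. Therefore $N^+N^-$ is a local supermartingale, and it is comparable to $\hF_t(\uz)$.
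\end{proof}

\begin{Proposition}\label{upper}
For all $\uz\in\Sigma_n$ and all $r_1,\dots,r_n>0$,
\begin{equation}\label{upper-eq}
\PP[\dist(z_j,\gamma)\le r_j,\ 1\le j\le n]\lesssim\hF(\uz)\prod_{j=1}^nr_j^\alpha.
\end{equation}
\end{Proposition}

\begin{proof}
We first show that, for all $\ub\in\Sigma_n$ and $R_1,\dots,R_n>0$,
\begin{equation}\label{upper-real}
\PP\Big[\bigcap_{k=1}^nA(b_k,R_k)\Big]\lesssim\hF(\ub)\prod_{k=1}^nR_k^\alpha.
\end{equation}
We use induction, the case $n=0$ being trivial. Let $\tau$ be the first time $t<\zeta_{\ub}$ at which $R_j\Lambda_t(b_j)\ge1$ for some $j$, with $\tau=\infty$ if there is no such time. If all the events occur, then $\tau<\zeta_{\ub}$, as one sees by considering an index $k$ with $\zeta_{b_k}=\zeta_{\ub}$.

On $\{\tau<\zeta_{\ub}\}$, let $j$ be the least index with $|Z_\tau(b_j)|\le R_jg_\tau'(b_j)$. For $k\ne j$, the event $A(b_k,R_k)$ is the event $A(Z_\tau(b_k),R_kg_\tau'(b_k))$ for the flow $\widetilde Z$ after time $\tau$. By the DMP and the induction hypothesis, the conditional probability of the intersection given $\F_\tau$ is at most a constant times
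\[
\hF\big(Z_\tau(\ub)^{(j)}\big)\prod_{k\ne j}\big(R_kg_\tau'(b_k)\big)^\alpha
\le\hF(Z_\tau(\ub))\,|Z_\tau(b_j)|^\alpha\prod_{k\ne j}\big(R_kg_\tau'(b_k)\big)^\alpha
\le\hF_\tau(\ub)\prod_{k=1}^nR_k^\alpha.
\]
The first inequality is (\ref{insert}). Taking expectations and using Lemma \ref{super}, we get (\ref{upper-real}).

Now we prove (\ref{upper-eq}), again by induction. If $r_j\ge d_j/2$ for some $j$, drop the $j$-th condition and use $\hF(\uz^{(j)})\le(2r_j)^\alpha\hF(\uz)$, which follows from (\ref{insert}). Otherwise let $b_j=z_j+r_j\sign z_j$, so that $B(z_j,r_j)=D(b_j,2r_j)$. Each gap of $\ub$ is at least half as long as the corresponding gap of $\uz$, so $\hF(\ub)\lesssim\hF(\uz)$. Lemma \ref{disc} and (\ref{upper-real}) complete the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

For $\uy\in\Sigma_n$ and $\ur\in(0,\infty)^n$, let
\[
p(\uy,\ur)=\prod_{j=1}^nr_j^{-\alpha}\cdot\PP[\dist(y_j,\gamma)\le r_j,\ 1\le j\le n].
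\]
We take upper and lower limits in which the points move while the radii shrink:
\[
\Gup(\uz)=\limsup_{(\uy,\ur)\to(\uz,0)}p(\uy,\ur),\qquad
\Glo(\uz)=\liminf_{(\uy,\ur)\to(\uz,0)}p(\uy,\ur),\qquad\uz\in\Sigma_n.
\]
These functions are semicontinuous, hence Borel. By Proposition \ref{upper},
\begin{equation}\label{apriori}
0\le\Glo\le\Gup\lesssim\hF.
\end{equation}
Like $\hF$, both are symmetric in their arguments and satisfy
\begin{equation}\label{scaling}
H(c\uz)=|c|^{-n\alpha}H(\uz),\qquad c\in\R\sem\{0\}.
\end{equation}

\begin{Theorem}\label{equal}
For every $n\ge1$, we have $\Gup=\Glo\asymp\hF$ on $\Sigma_n$.
\end{Theorem}

We prove this in Section \ref{sec:existence} and deduce Theorem \ref{main} in Section \ref{sec:continuity}. For $n=1$, Theorem \ref{equal} follows from Proposition \ref{one-point}. So let $n\ge2$, assume the theorem for $n-1$ points, and write $G$ for the common value of $\Gup$ and $\Glo$ on $\Sigma_{n-1}$.

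\subsection{Existence}\label{sec:existence}

We begin with the mean value inequalities. For $\uz\in\Sigma_n$ and $0<\eps<\min_j|z_j|$, let
\[
\tau_\eps=\min\Big(\eps^{-1},\ \inf\{t:\min_j|Z_t(z_j)|\le\eps\}\Big)<\zeta_{\uz}.
\]

\begin{Lemma}\label{mean}
We have $\Gup(\uz)\le\EE[\Gup_{\tau_\eps}(\uz)]<\infty$ and $\Glo(\uz)\ge\EE[\Glo_{\tau_\eps}(\uz)]$.
\end{Lemma}

\begin{proof}
Write $\tau=\tau_\eps$ and $\delta=\frac\eps4e^{-4/\eps^3}$, and let $w\in B(z_j,\delta)\sem\{z_j\}$. By (\ref{ODE}), as long as $t\le\tau$ and $|Z_t(w)-Z_t(z_j)|\le\eps/2$, the logarithm of this distance changes at rate at most $4/\eps^2$. So the distance never exceeds $\eps/4$, and $|Z_t(w)|\ge\eps/2$ for $t\le\tau$. Thus $Z_\tau$ is univalent on each $B(z_j,\delta)$. By (\ref{ODE}) again, for $\uy$ near $\uz$ all gaps of $Z_\tau(\uy)$ are bounded below by a positive deterministic number, depending on $\uz$ and $\eps$. Hence $\hF(Z_\tau(\uy))$ is uniformly bounded, and the expectations in the statement are finite by (\ref{apriori}).

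Fix $\lambda>1$ and put $\rho_j=r_jg_\tau'(y_j)$. By (\ref{Koebe}), for $(\uy,\ur)$ in a deterministic neighborhood of $(\uz,0)$, the set $Z_\tau(B(y_j,r_j))$ lies between the discs of radii $\rho_j/\lambda$ and $\lambda\rho_j$ about $Z_\tau(y_j)$. The DMP gives
\[
\lambda^{-n\alpha}\,\EE\Big[\prod_jg_\tau'(y_j)^\alpha\cdot p\big(Z_\tau(\uy),\underline\rho/\lambda\big)\Big]
\le p(\uy,\ur)\le
\lambda^{n\alpha}\,\EE\Big[\prod_jg_\tau'(y_j)^\alpha\cdot p\big(Z_\tau(\uy),\lambda\underline\rho\big)\Big].
\]
The integrands are uniformly bounded by Proposition \ref{upper}. Let $(\uy,\ur)\to(\uz,0)$ along sequences that realize $\Glo(\uz)$ and $\Gup(\uz)$. Apply Fatou's lemma on the left and its reverse form on the right, and then let $\lambda\downarrow1$.
\end{proof}

Next we show that $\Gup$ and $\Glo$ have the same boundary behavior. The reason is that a point close to $0$ is visited, if at all, before the other points are affected.

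\begin{Lemma}\label{origin}
Let $\uz'=(z_2,\dots,z_n)\in\Sigma_{n-1}$. As $\uy\to(0,\uz')$ in $\Sigma_n$, both $|y_1|^\alpha\Gup(\uy)$ and $|y_1|^\alpha\Glo(\uy)$ tend to $\hc\,G(\uz')$.
\end{Lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{origin-eq}
|y_1|^\alpha p(\uy,\ur)\to\hc\,G(\uz')\qquad\text{as }\uy\to(0,\uz'),\quad\ur\to0,\quad r_1/y_1\to0.
\end{equation}
Indeed, $\Gup(\uy)$ and $\Glo(\uy)$ are limits of values of $p$ at arguments arbitrarily close to $(\uy,0)$. Fix $\lambda>1$. The symbols $o$ and $O$ below refer to the limit in (\ref{origin-eq}). They stand for deterministic bounds, which may depend on $\uz'$ and $\lambda$.

Let $\eta=|y_1|^{1/2}$ and $\sigma=\min(\eta^2,\inf\{t:|U_t|=\eta\})$. Suppose that $|w|\ge4\eta$ and $t\le\sigma$. As long as $|g_t(w)-w|\le\eta$, we have $|Z_t(w)|\ge2\eta$, and so $|\pa_tg_t(w)|\le1/\eta$. It follows that
\begin{equation}\label{small}
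\zeta_w>\sigma\quad\text{and}\quad|Z_\sigma(w)-w|\le2\eta\qquad\text{for }|w|\ge4\eta.
\end{equation}
By (\ref{small}), Cauchy's estimate and (\ref{Koebe}), for $j\ge2$ the set $Z_\sigma(B(y_j,r_j))$ lies between two discs of radii $(1+o(1))r_j$ about $Z_\sigma(y_j)=z_j+o(1)$. Let
\[
E'=\{\dist(y_j,\gamma)\le r_j,\ 2\le j\le n\},\qquad P=\prod_{j=2}^nr_j^\alpha,\qquad q=(r_1/|y_1|)^\alpha.
\]
The DMP and the induction hypothesis give
\begin{equation}\label{far}
\PP[E'\mid\F_\sigma]=(G(\uz')+o(1))P.
\end{equation}

For $\rho>0$, let $E(\rho)=\{\dist(y_1,\gamma)\le\rho\}$ and $E_\sigma(\rho)=\{\dist(y_1,\gamma[0,\sigma])\le\rho\}$. We claim that
\begin{equation}\label{late}
\PP\big[(E(r_1)\sem E_\sigma(\lambda r_1))\cap E'\big]=o(qP),\qquad
\PP\big[E(r_1/\lambda)\sem E_\sigma(r_1)\big]=o(q).
\end{equation}
Let $\rho\in\{r_1,r_1/\lambda\}$, and suppose that $E_\sigma(\lambda\rho)$ fails. Then $E(\rho)$ can occur only if no point of $B(y_1,\lambda\rho)$ is swallowed at time $\sigma$. In that case (\ref{Koebe}) shows that $Z_\sigma(B(y_1,\rho))$ lies in a disc of radius $O(r_1g_\sigma'(y_1))$ about $Z_\sigma(y_1)$. Also $|Z_\sigma(y_1)|\le6\eta$, by (\ref{small}) at $w=\pm4\eta$ and the monotonicity of $Z_\sigma$. So $\hF(Z_\sigma(\uy))=O(|Z_\sigma(y_1)|^{-\alpha})$ by (\ref{insert}). We now apply the DMP and Proposition \ref{upper}, with $n$ points and with one point respectively. The two probabilities in (\ref{late}) are thus $O(MP)$ and $O(M)$, where by (\ref{Girsanov})
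\[
M:=r_1^\alpha\,\EE[\Lambda_\sigma(y_1)^\alpha;\ \sigma<\zeta_{y_1}]=q\,\PP_{y_1}^*[\sigma<\zeta_{y_1}].
\]
By scaling and Proposition \ref{star}(i),
\[
\PP_{y_1}^*[\sigma<\zeta_{y_1}]\le\PP_1^*\Big[T>\eta^{-2}\ \text{ or }\ \sup_{t<T}|U_t|\ge\eta^{-1}\Big]\to0.
\]
This proves (\ref{late}).

Since $E_\sigma(\rho)\in\F_\sigma$ and $E_\sigma(\rho)\subset E(\rho)$, combining (\ref{far}), (\ref{late}) and Proposition \ref{one-point} gives
\begin{align*}
\PP[E(r_1)\cap E']&\le\PP[E_\sigma(\lambda r_1)\cap E']+o(qP)\le\big(\lambda^\alpha\,\hc\,G(\uz')+o(1)\big)qP,\\
\PP[E(r_1)\cap E']&\ge\PP[E_\sigma(r_1)\cap E']\ge\big(\lambda^{-\alpha}\,\hc\,G(\uz')+o(1)\big)qP.
\end{align*}
Dividing by $qP$ and letting $\lambda\downarrow1$, we obtain (\ref{origin-eq}).
\end{proof}

The last ingredient is the minimum principle.

\begin{Lemma}\label{minimum}
Let $H:\Sigma_n\to[0,\infty)$ be a symmetric Borel function satisfying (\ref{scaling}), and let $a\ge0$. Suppose that
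\begin{enumerate}
\item[(a)] $H(\uz)\ge\EE[H_{\tau_\eps}(\uz)]$ for all $\uz\in\Sigma_n$ and all small $\eps>0$;
\item[(b)] $\liminf_{\uy\to(0,\uz')}|y_1|^\alpha H(\uy)\ge a\hF(\uz')$ for all $\uz'\in\Sigma_{n-1}$.
\end{enumerate}
Then $H\gtrsim a\hF$, with a constant that does not depend on $H$ or $a$.
\end{Lemma}

\begin{proof}
By symmetry and (\ref{scaling}), we may assume that $z_1=1$ and $|z_j|\ge1$ for all $j$. Let $\uz'=\uz^{(1)}$ and $T=\zeta_1$. By Proposition \ref{star}(i) and (iii), there is a constant $L$ such that the event
\[
\Omega=\Big\{\sup_{t<T}Z_t(1)\le3/2,\ \ T\le L,\ \ U_T\le L\Big\}
\]
has positive $\PP_1^*$-probability. This probability depends only on $\kappa$.

On $\Omega$ we have $U_t=g_t(1)-Z_t(1)\ge-1/2$. For $y\le-1$ we have $g_t(y)\le y$, and therefore $|Z_t(y)|\ge1/2$ on $[0,T]$. The Loewner equation and (\ref{ODE}) then give $|Z_T(y)|\le|y|+5L$ and $g_T'(y)\ge e^{-8L}$. Hence
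\begin{equation}\label{left}
\Lambda_T(y)\gtrsim1/|y|\qquad\text{on }\Omega,\text{ for all }y\le-1.
\end{equation}
In view of Proposition \ref{star}(ii), almost surely on $\Omega$ none of $z_2,\dots,z_n$ is swallowed at time $T$. So, as $\eps\downarrow0$, we have $\tau_\eps\uparrow T$ and $Z_{\tau_\eps}(\uz)\to(0,Z_T(\uz'))$, where $Z_T(\uz')\in\Sigma_{n-1}$. By (a) and (\ref{Girsanov}),
\[
H(\uz)\ge\EE_1^*\Big[Z_{\tau_\eps}(1)^\alpha\,H(Z_{\tau_\eps}(\uz))\prod_{j=2}^ng_{\tau_\eps}'(z_j)^\alpha;\ \Omega\Big].
\]
Fatou's lemma and (b) now give $H(\uz)\ge a\,\EE_1^*[\hF_T(\uz');\Omega]$.

It remains to show that $\hF_T(\uz')\gtrsim\hF(\uz)$ on $\Omega$. Let $z_j^-$ be the inner neighbors in the full configuration $\uz$. Since $Z_T(1)=0$, we have $\hF_T(\uz')=\prod_{j\ge2}Q_j(T)^\alpha$, where
\[
Q_j(t)=\frac{g_t'(z_j)}{|Z_t(z_j)-Z_t(z_j^-)|}\quad\text{if }z_j^-\ne0,\qquad Q_j(t)=\Lambda_t(z_j)\quad\text{if }z_j^-=0.
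\]
Also $\hF(\uz)=\prod_{j\ge2}Q_j(0)^\alpha$, because $z_1=1$ and $z_1^-=0$. If $z_j^-\ne0$, then (\ref{ODE}) gives
\[
\pa_t\log Q_j=\frac2{Z_t(z_j)Z_t(z_j^-)}-\frac2{Z_t(z_j)^2}>0,
\]
so $Q_j(T)\ge Q_j(0)$. If $z_j^-=0$ and $j\ge2$, then $z_j\le-1$, and $Q_j(T)\gtrsim Q_j(0)$ by (\ref{left}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
By the induction hypothesis, there is a constant $c_1$ such that $\hc\,G\ge c_1\hF$ on $\Sigma_{n-1}$. By Lemmas \ref{mean} and \ref{origin}, the function $\Glo$ satisfies the hypotheses of Lemma \ref{minimum} with $a=c_1$. Together with (\ref{apriori}), this gives $\Glo\asymp\Gup\asymp\hF$. In particular,
\[
\mu:=\sup_{\Sigma_n}\Gup/\Glo\in[1,\infty).
\]
The function $H=\mu\Glo-\Gup$ is nonnegative. It satisfies (a) by Lemma \ref{mean}, and it satisfies (b) with $a=c_1(\mu-1)$ by Lemma \ref{origin}. Applying Lemma \ref{minimum} again and using $\hF\gtrsim\Glo$, we find a constant $c_2>0$ such that
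\[
\mu\Glo-\Gup\ge c_2(\mu-1)\,\Glo\qquad\text{on }\Sigma_n.
\]
Divide by $\Glo$ and take the infimum over $\Sigma_n$. The result is $0\ge c_2(\mu-1)$. So $\mu=1$, that is, $\Gup=\Glo$.
\end{proof}

\subsection{Continuity}\label{sec:continuity}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=\Gup=\Glo$ on $\Sigma_n$. By Theorem \ref{equal}, the limit (\ref{Green}) exists and equals $G$, and $G\asymp\hF\asymp F$. Moreover, given $\uz\in\Sigma_n$ and $\eps>0$, there are a neighborhood $\mathcal N$ of $\uz$ and a number $\delta>0$ such that
\[
|p(\uy,\ur)-G(\uz)|\le\eps\qquad\text{for }\uy\in\mathcal N\text{ and }\ur\in(0,\delta)^n.
\]
Letting $\ur\to0$ gives $|G(\uy)-G(\uz)|\le\eps$ on $\mathcal N$, so $G$ is continuous. The two inequalities together give $|p(\uy,\ur)-G(\uy)|\le2\eps$ on $\mathcal N\times(0,\delta)^n$. A compact subset of $\Sigma_n$ is covered by finitely many such neighborhoods, so the convergence is uniform on it.
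\end{proof}

\begin{Remark}
The proof of Lemma \ref{mean} applies to every stopping time $\tau\le\tau_\eps$. So $\EE[G_\tau(\uz)]=G(\uz)$ for all such $\tau$. This recovers the fact, also proved in \cite{FZ}, that $G_t(\uz)$ is a local martingale on $[0,\zeta_{\uz})$.
\end{Remark}

\end{document}
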